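\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Rm}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\dist}{\operatorname{dist}}

\title{Bloch's $T^5$ law and Peierls's exponential law for the coupled electron--phonon Boltzmann equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the low temperature behavior of the resistivity $\rho_T$ of a pure metal described by the linearized Boltzmann equations for electrons and phonons. The law $\rho_T\propto T^5$ has been proved when the phonons are held at equilibrium and the band is parabolic. We remove both restrictions. For generic three dimensional bands and a small sound speed, we show that $T^{-5}\rho_T$ converges to a matrix given by a variational problem on the Fermi surface. This matrix is positive definite if and only if the periods of the Fermi surface span $\Rm^3$ or the metal is compensated. On its kernel the resistivity is exponentially small, and we identify the activation energy when it lies below a threshold set by the band structure.

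The limit $T\to0$ is singular, since electrons first reach a separate equilibrium above each point of the Fermi surface. The main step is a coercivity estimate for the coupled system that is uniform in $T$. It rests on an averaging lemma and on the classification of the limiting collision invariants.
\end{abstract}

\section{Setting of the problem}

Collisions with phonons give a pure metal a resistivity that vanishes with the temperature $T$. Bloch \cite{Bl} found that it vanishes like $T^5$, assuming that the phonons stay at equilibrium. Peierls \cite{Pe1,Pe2} objected that a current drags the phonons along. Momentum is then merely exchanged between the two gases, and the resistivity may be exponentially small. Our problem is to decide from the coupled kinetic equations which law holds for a given metal and a given direction of the current.

Let $B=\Rm^3/\Gamma$ be the Brillouin torus. The set $K$ of electron states is a finite union of copies of $B$, one for each band. The energy $\eps(k)$ is measured from the Fermi level, $v=\nabla\eps$ is the velocity, and $S=\{\eps=0\}$ is the Fermi surface. A phonon $q\in B$ has energy $\omega(q)$. A \emph{process} is a pair $(k,k')$ in which the electron $k$ absorbs the phonon $q=k'-k\neq0$ and becomes $k'$. The difference is taken in $B$, so umklapp and interband processes are included. Processes are weighted by
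\[
 d\mu=g(k,k')\,\delta\big(\eps(k')-\eps(k)-\omega(q)\big)\,dk\,dk'.
\]
In an electric field $\mathbf E$, the stationary distributions $f(k)$ and $N(q)$ satisfy
\[
 \int_K \mathbf E\cdot\nabla f\;\psi\,dk=\int R\,\big(\psi(k')-\psi(k)-\xi(q)\big)\,d\mu
\]
for all test functions $\psi$ and $\xi$, where
\[
 R=f(k)(1-f(k'))N(q)-f(k')(1-f(k))(1+N(q)).
\]
The equilibria are $n_T=(e^{(\eps-\lambda_T)/T}+1)^{-1}$ and $(e^{\omega/T}-1)^{-1}$. The chemical potential $\lambda_T$ keeps the number of electrons fixed:
\begin{equation}\label{eq:number}
 \int_K (n_T-1_{\eps<0})\,dk=0 .
\end{equation}

We replace $\eps$ by $\eps-\vp$ and $\omega$ by $\omega-\chi$ in the two equilibria and linearize. The result is the Euler--Lagrange equation of $\cE_T-2\mathbf E\cdot J_T$, where
\begin{gather*}
 \cE_T(\vp,\chi)=\frac1T\int W_T\,|\vp(k')-\vp(k)-\chi(q)|^2d\mu,\qquad
 J_T(\vp)=-\int_K\vp\,\nabla n_T\,dk,\\
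 W_T=w\Big(\frac{\eps(k)-\lambda_T}T,\frac{\omega(q)}T\Big),\qquad
 w(x,z)=\frac1{8\cosh\frac x2\,\cosh\frac{x+z}2\,\sinh\frac z2}.
\end{gather*}
The vector $J_T(\vp)$ is the electric current. The resistivity is the symmetric matrix given by Kohler's principle \cite{Ko,Zi},
\begin{equation}\label{eq:rho}
 j\cdot\rho_T\,j=\inf\{\cE_T(\vp,\chi):\ J_T(\vp)=j\}.
\end{equation}
The infimum is over Borel functions $\vp\in L^2(K)$ and $\chi\in L^2_{loc}(B\setminus\{0\})$. Bloch's approximation consists in imposing $\chi=0$ in \eqref{eq:rho}. We denote the resulting matrix by $\rho_T^B$.

The physics literature on \eqref{eq:rho} is extensive; see \cite{Zi,LP,GK,LS}. Formal expansions reduce the problem to a diffusion on $S$, a method developed in particular by Gurzhi and Kopeliovich \cite{GK}. They predict the $T^5$ law for open Fermi surfaces and for compensated metals, and an exponential law for closed uncompensated surfaces \cite[Chapter IX]{LP}. The closest rigorous result is due to Amarel, Belitz and Kirkpatrick \cite{ABK}. They prove the $T^5$ law in Bloch's approximation for a parabolic band and isotropic phonons, where the problem becomes an integral equation in one energy variable. They point out that this approximation cannot be justified, and they leave the coupled system aside \cite[Remark 1.2]{ABK}. We know of no proof of the low temperature asymptotics for the coupled system, or for a general Fermi surface even when $\chi=0$. We treat both here.

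Trial functions in \eqref{eq:rho} only bound $\rho_T$ from above, and the difficulty lies in the lower bound. At leading order, collisions change the energy of an electron but not its position on $S$. The resulting local equilibria are linked at relative order $T^2$. The term that links them competes with the arbitrary function $\chi$, which cancels a finite part of the dissipation and sometimes all of it. We have to find all the exact cancellations and to show that there are no approximate ones. We also have to control the states far from $S$, some of which relax exponentially slowly.

Three known techniques enter the proof. The mollification in section \ref{sec:apriori} is that of \cite{BBM}. The averaging lemma of section \ref{sec:expansion} is a qualitative form of the smoothing property of generalized Radon transforms \cite[Chapter XI]{St}. The uniform estimate of section \ref{sec:estimates} is obtained by contradiction from the limiting problem that links the local equilibria, as is done for transport cell problems in \cite[Appendix A]{BBP}. We prove all the statements that we need.

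Section \ref{sec:main} contains the hypotheses and Theorem \ref{th:main}. In section \ref{sec:apriori} we bound the electrons in terms of the dissipation and of a small set of phonons. We pass to the limit $T\to0$ in section \ref{sec:expansion} and study the limiting problem in section \ref{sec:limit}. The phonons and the current are estimated in section \ref{sec:estimates}, and the theorem is proved in section \ref{sec:proof}. Elementary facts on resonance sets are gathered in the Appendix.

\section{Main result}\label{sec:main}

We write $\hat p=p/|p|$ and work under the following {\bf Assumptions}.
\begin{itemize}
\item[(H1)] The function $\eps$ is smooth, and distinct states with the same wave vector have distinct energies. The critical points of $\eps$ are nondegenerate and do not lie on $S$. Whenever $v(k)\ne0$, there is $\tau\perp v(k)$ with $\eps''(k)\tau\neq0$. The Gauss curvature of $S$ is nonzero at one point at least.
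\item[(H2)] We have $\omega=\kappa\,\Omega$ with $\kappa>0$, where $\Omega$ is even, smooth and positive on $B\setminus\{0\}$. For small $r\geq0$ and $\theta\in\mathbb S^2$, we have $\Omega(r\theta)=r\gamma(r,\theta)$, where $\gamma$ is smooth and positive up to $r=0$ and $\gamma(0,\cdot)$ is real analytic.
\item[(H3)] The coupling $g\ge0$ is a bounded Borel function. Within each band and for small $r$, we have $g(k,k+r\theta)=r\,m(k,r,\theta)$, where $m$ is continuous and positive up to $r=0$.
\end{itemize}
By transversality, (H1) is generic among non-crossing bands that meet the Fermi level, since the condition on $\eps''$ fails on a set of $2$-jets of codimension five. Hypothesis (H3) describes a deformation potential. The parameter $\kappa$ measures the ratio of the sound speed to the Fermi velocity. It is small in metals, and it stays fixed as $T\to0$. We set $\Omega_0(p)=|p|\gamma(0,\hat p)$ and $\omega_0=\kappa\,\Omega_0$.

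Fix $E_0>0$ such that $[-E_0,E_0]$ contains no critical value of $\eps$. The flow of $v/|v|^2$ identifies $K_0=\{|\eps|\le E_0\}$ with $S\times[-E_0,E_0]$. We describe $k\in K_0$ by its foot point $y\in S$ and by $x=\eps(k)/T$. Let $dy$ be the area measure, $\nu=v/|v|$ the normal, and $\nabla_S$ the tangential gradient. Then $dk=T\mathcal J(y,Tx)\,dy\,dx$, with $\mathcal J$ smooth and positive and $\mathcal J(y,0)=1/|v(y)|$.

The limiting problem lives on $\Xi=S\times\Rm\times(\Rm^3\setminus\{0\})$, with the finite measure
\[
 d\mu_0=w(x,\omega_0(p))\,|p|\,m(y,0,\hat p)\,\delta\big(v(y)\cdot p-\omega_0(p)\big)\,\frac{dy}{|v(y)|}\,dx\,dp .
\]
For functions $\vp_0(y)$, $\vp_1(y,x)$ and $\chi_1(p)$, let
\[
 D_0=p\cdot\nabla_S\vp_0(y)+\vp_1(y,x+\omega_0(p))-\vp_1(y,x)-\chi_1(p),\qquad J_0(\vp_0)=\int_S\vp_0\,\nu\,dy .
\]
We define the symmetric matrix $\rho_0$ by
\begin{equation}\label{eq:rho0}
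 j\cdot\rho_0\,j=\inf\Big\{\int D_0^2\,d\mu_0:\ J_0(\vp_0)=j\Big\},
\end{equation}
where the three functions are smooth and compactly supported in $S$, $S\times\Rm$ and $\Rm^3\setminus\{0\}$. Imposing $\chi_1=0$ defines $\rho_0^B$. The maps $J_0$ and $J_T$ are onto, because the normals to $S$ span $\Rm^3$.

We next describe the currents that escape the $T^5$ law. A loop in $S$ lifts to a path in $\Rm^3$ whose endpoints differ by a vector of $\Gamma$, called its period. Let $\Pi\subset\Rm^3$ be the span of all periods. Let $\cL$ be the finite dimensional space of functions $\ell$ on $K_0$ whose gradient is one constant vector $a$, called the slope. The possible slopes form $\Pi^\perp$. We set
\[
 V=J_0(\cL),\qquad \nu_i=\int_{S_i}\nu\,dy ,
\]
where the $S_i$ are the components of $S$. Suppose that $\Pi\neq\Rm^3$ and that all $\nu_i$ vanish. We shall see in Proposition \ref{prop:V} that $J_0(\ell)=n_*a$ for a number $n_*$ independent of $\ell$. We call the metal \emph{compensated} if, in addition, $n_*=0$. When $S$ consists of closed pockets, the divergence theorem shows that $n_*$ is the volume of the electron pockets minus that of the hole pockets.

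Finally, the \emph{activation energy} of a process is
\[
 \alpha(k,k')=\max\big(|\eps(k)|,|\eps(k')|,\omega(q)\big).
\]
For $0<A<E_0$, let $\cL_A$ be the space of $\ell\in\cL$ such that $\ell(k')-\ell(k)$ coincides $\mu$-a.e.\ on $\{\alpha\le A\}$ with a function of $q$. When $A$ is small, these processes stay within a band and have small $q$, so that $\cL_A=\cL$. For $j\in V$ we may thus define
\[
 \Delta(j)=\sup\{A\in(0,E_0):\ j\in J_0(\cL_A)\}\in(0,E_0].
\]

\begin{theorem}\label{th:main}
Assume (H1)--(H3). There is $\kappa_0>0$, depending on $\eps$, $\Omega$, $g$ and $E_0$, such that the following holds for every $\kappa\in(0,\kappa_0)$.

\noindent(i) We have
\[
 \lim_{T\to0}T^{-5}\rho_T=\rho_0,\qquad
 \ker\rho_0=V=\begin{cases}\{0\}&\text{if the metal is compensated,}\\ \Pi^\perp&\text{otherwise.}\end{cases}
\]
(ii) For $j\in V\setminus\{0\}$, we have
\[
 -\infty<\liminf_{T\to0}T\log(j\cdot\rho_Tj)\le\limsup_{T\to0}T\log(j\cdot\rho_Tj)\le-\Delta(j)<0.
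\]
If $\Delta(j)<E_0$, then $T\log(j\cdot\rho_Tj)$ converges to $-\Delta(j)$.

\noindent(iii) In Bloch's approximation, $T^{-5}\rho^B_T$ converges to $\rho_0^B$, and the kernel of $\rho_0^B$ is spanned by the vectors $\nu_i$.
\end{theorem}

\begin{remark}
For each current, the resistivity is either asymptotic to a positive multiple of $T^5$ or exponentially small. Consider a small generic perturbation of the band $-\sum_i\cos k_i-\eps_F$. The first law holds in all directions if $|\eps_F|<1$, and the second if $1<|\eps_F|<3$. Bloch's approximation gives $T^5$ in both cases. For a single warped cylinder, the $T^5$ law holds along the axis and the exponential law across it. An activated in-plane resistivity has been observed in PdCoO$_2$, which has such a Fermi surface \cite{Hi}.
\end{remark}

\begin{remark}
The number $\Delta(j)$ is the threshold for umklapp processes. Suppose that $g>0$ for $q\ne0$ and that $S$ bounds one strictly convex pocket $P$. Suppose also that the interiors of $P-P$ and $P-P+G$ meet for some $G\in\Gamma$ with $G\cdot j\neq0$. For small $\kappa$, an open set of phonons then takes part in two processes with $\alpha=O(\kappa)$ whose momentum transfers differ by $G$. Hence $\Delta(j)=O(\kappa)$, and the exact exponential rate in (ii) applies. When $\Delta(j)=E_0$, we obtain only the two exponential bounds.
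\end{remark}

\begin{remark}
The theorem concerns the kinetic model \eqref{eq:rho}, with one phonon branch and no other collisions. We do not address its derivation from quantum dynamics.
\end{remark}

\section{A priori estimates}\label{sec:apriori}

From now on $\kappa<\kappa_0$, where $\kappa_0$ is decreased finitely many times, and $T$ is small. Constants do not depend on $T$, $\vp$ or $\chi$. They may depend on $\kappa$ unless we say otherwise. The density of states is smooth and positive near the Fermi level, so \eqref{eq:number} gives $\lambda_T=O(T^2)$. Therefore
\begin{equation}\label{eq:weight}
 w(x,z)\asymp(1+z^{-1})\,e^{-\max(|x|,|x+z|,z)},\qquad W_T\asymp(1+T/\omega)\,e^{-\alpha/T}.
\end{equation}
We rescale the dissipation by setting
\[
 \mu_T=T^{-4}W_T\,\mu,\qquad D_T=\frac{\vp(k')-\vp(k)-\chi(q)}T,\qquad \cD^2=T^{-5}\cE_T=\int D_T^2\,d\mu_T .
\]
By \eqref{eq:weight}, for every $A>0$,
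\begin{equation}\label{eq:act}
 \int_{\alpha\le A}|\vp(k')-\vp(k)-\chi(q)|^2d\mu\le Ce^{A/T}\cD^2 .
\end{equation}
For processes within a band with small $q=Tp$, we have
\begin{gather}
 d\mu_T=W_T\,|p|\,m(k,T|p|,\hat p)\,\delta(F_T)\,\frac{dk}T\,dp,\label{eq:muT}\\
 F_T(k,p)=\frac{\eps(k+Tp)-\eps(k)-\omega(Tp)}T,\qquad F_0(k,p)=v(k)\cdot p-\omega_0(p).\notag
\end{gather}
For $p\neq0$, the function $F_T$ is smooth in $(k,p,T)$ up to $T=0$. Let $\cC_k$ be the cone $\{p\ne0: F_0(k,p)=0\}$. We call $p\in\cC_k$ \emph{regular} if $v(k)$ and $\nabla_kF_0=\eps''(k)p$ are linearly independent. The next lemma is proved in the Appendix.

\begin{lemma}\label{lem:geo}
There are closed discs $\Sigma_0\subset S$ and $\Sigma_1,\Sigma_2,\Sigma_3\subset\inte\Sigma_0$, an open band $\Theta=-\Theta$ around a great circle of $\mathbb S^2$, and $M>0$, all independent of $\kappa$, with the following properties. Let $U=\{p:\ 1<|p|<2,\ \hat p\in\Theta\}$.

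\noindent(a) If $\hat p\in\overline\Theta$, then $p\in\cC_y$ for some $y\in\inte\Sigma_1$. If $y\in\Sigma_0$, all points of $\cC_y$ are regular. If $y\neq y'$ lie in $\Sigma_0$, then $\nabla_pF_0(y,p)$ and $\nabla_pF_0(y',p)$ are independent. This also holds for $\kappa=0$.

\noindent(b) If $y_i\in\Sigma_i$ for $i=1,2,3$, the vectors $v(y_i)$ are independent. Any two of the cones $\cC_{y_i}$ meet transversally along two rays that span a plane.

\noindent(c) Let $|v(k)|\ge M\kappa$. Then $\nabla_pF_0(k,\cdot)$ does not vanish, $\cC_k$ meets each plane through the origin in finitely many rays, and all but finitely many of its rays are regular. There are regular points $p_1,p_2\in\cC_k\cap U$ at which the vectors $\nabla_pF_0$ are independent.
\end{lemma}

We take $\kappa_0$ so small that $|v|>2M\kappa$ on $K_0$. Given a pair $(\vp,\chi)$ and \emph{parameters} $(a,b)\in\Pi^\perp\times\Rm$, we set
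\[
 \tilde\vp=\vp-a\cdot k-b\eps,\qquad \tilde\chi=\chi-a\cdot q-b\omega,\qquad \chi_1(p)=T^{-1}\tilde\chi(Tp).
\]
Here $\tilde\chi$ is defined for small $q$, and $\tilde\vp$ is defined on each small ball up to a constant. On the processes in \eqref{eq:muT}, we have
\begin{equation}\label{eq:split}
 D_T=\nabla_T\tilde\vp-\chi_1(p),\qquad \nabla_T\tilde\vp:=T^{-1}\big(\tilde\vp(k+Tp)-\tilde\vp(k)\big).
\end{equation}
The estimates of this section are uniform in $(a,b)$ and are expressed in terms of
\[
 \cN=\cD+\|\chi_1\|_{L^2(U)}.
\]

\begin{proposition}\label{prop:near}
There is $\ell\in\cL$ with slope $a$ such that, on $K_0$,
\begin{equation}\label{eq:dec}
 \vp=\ell+b\eps+\vp_0(y)+T\vp_1(y,x),\qquad
 \|\vp_0\|^2_{H^1(S)}+\int e^{-|x|}\vp_1^2\,dy\,dx\le C\cN^2 ,
\end{equation}
with $\vp_0$ smooth. Moreover, for $0<A\le E_0$,
\begin{equation}\label{eq:ell}
 \int_{\alpha\le A}|\ell(k')-\ell(k)+b\omega(q)-\chi(q)|^2d\mu\le Ce^{A/T}\cN^2 .
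\end{equation}
\end{proposition}

\begin{proof}
{\bf Step 1.} Let $|v(k_*)|\ge M\kappa$ and take $p_1,p_2$ from Lemma \ref{lem:geo}(c). Choose a small ball $B_*$ around $k_*$ and a small neighborhood $U_*\subset U$ of $\{p_1,p_2\}$. Since $p_1$ and $p_2$ are regular, $\eps$ and $F_T(\cdot,p)$ are part of a coordinate system on the doubled ball $2B_*$, uniformly in $p\in U_*$ and $T$. Hence
\begin{equation}\label{eq:marg}
 \int_{2B_*}e^{-|\eps|/T}\delta(F_T(k,p))\,\frac{dk}T\le C,\qquad p\in U_* .
\end{equation}

We use Lemma \ref{lem:poincare} with $F_*(X,Z)=F_0(k_*,Z-X)$, $X_1=0$, $X_2=p_1-p_2$, $Z_0=p_1$, and a bounded set $O$ on which $Z-X\in U_*$. After shrinking $B_*$, the lemma applies to $F(X,Z)=F_T(k+TX,Z-X)$ for all $k\in B_*$. It gives $r_0>0$ such that
\begin{align*}
 \mathrm{osc}(k)&:=\inf_{c\in\Rm}\int_{|X|<r_0}|T^{-1}\tilde\vp(k+TX)-c|^2dX\\
 &\le C\int_O\big(|\nabla_T\tilde\vp|^2\delta(F_T)\big)(k+TX,Z-X)\,dX\,dZ .
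\end{align*}
We multiply by $T^{-1}e^{-|\eps(k)|/T}$, integrate over $B_*$, and translate $k$ by $TX$. The translation changes the weight by a bounded factor, and $W_T\asymp e^{-|\eps(k)|/T}$ for $p\in U$. By \eqref{eq:muT}, \eqref{eq:split} and \eqref{eq:marg}, the right-hand side becomes at most $C\cN^2$. A finite cover then yields, with one radius $r_0$,
\[
 \int_{|v|\ge M\kappa}\mathrm{osc}(k)\,e^{-|\eps|/T}\frac{dk}T\le C\cN^2 .
\]

{\bf Step 2.} Let $\bar\vp$ be the mollification of $\tilde\vp$ at radius $r_0T/2$. Both $|\nabla\bar\vp(k)|^2$ and $T^{-2}\int_{|X|<r_0/2}|\tilde\vp-\bar\vp|^2(k+TX)\,dX$ are bounded by $C\,\mathrm{osc}(k)$. Thus
\begin{equation}\label{eq:moll}
 \int_{|v|\ge2M\kappa}\big(|\nabla\bar\vp|^2+T^{-2}|\tilde\vp-\bar\vp|^2\big)e^{-|\eps|/T}\frac{dk}T\le C\cN^2 .
\end{equation}
On $K_0$ we use the determination $\tilde\vp=\vp-\ell-b\eps$, with $\ell\in\cL$ of slope $a$. We set
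\[
 \vp_0(y)=\int_0^1\bar\vp(y,x)\,dx,\qquad \vp_1=T^{-1}(\tilde\vp-\vp_0),
\]
and adjust the constants in $\ell$ so that $\vp_0$ has mean zero on each $S_i$. The bound on $\vp_0$ follows from \eqref{eq:moll} and the Poincar\'e inequality. The bound on $\vp_1$ follows from \eqref{eq:moll}, from $|\partial_x\bar\vp|\le CT|\nabla\bar\vp|$, and from the Hardy inequality
\[
 \int_{-L}^L\Big|h-\int_0^1h\Big|^2e^{-|x|}dx\le C\int_{-L}^L|h'|^2e^{-|x|}dx ,
\]
whose constant does not depend on $L\ge1$.

Finally, \eqref{eq:dec} gives $\|\tilde\vp\|^2_{L^2(|\eps|\le A)}\le Ce^{A/T}\cN^2$. The integrand in \eqref{eq:ell} equals $|TD_T-\tilde\vp(k')+\tilde\vp(k)|^2$. We conclude by \eqref{eq:act} and the bound on the marginals of $\mu$ in Lemma \ref{lem:mu}.
\end{proof}

An electron near a critical point of $\eps$ may be slower than sound, and then it cannot use phonons of energy $O(T)$. The next estimate covers such states.

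\begin{proposition}\label{prop:far}
Every $k_*\in K$ is the center of a ball $B_*$, independent of $T$, such that
\[
 \inf_{c\in\Rm}\|\tilde\vp-c\|^2_{L^2(B_*)}\le C\,e^{(|\eps(k_*)|+E_0/8)/T}\,\cN^2 .
\]
\end{proposition}

\begin{proof}
If $|v(k_*)|>2M\kappa$, this follows from \eqref{eq:moll} and the Poincar\'e inequality. Otherwise $k_*=k_c+\kappa X_*$, where $k_c$ is a critical point and $|X_*|\le M'$, with $M'$ independent of $\kappa$. Let $Q(X)=\frac12\eps''(k_c)X\cdot X$.

{\bf Step 1.} We find processes starting near any point $X_1$. The open set $\Theta$ contains a great circle, so there is $\theta\in\Theta$ with $|\nabla Q(X_1)\cdot\theta|<\Omega_0(\theta)$ and $Q(\theta)\neq0$. Let $\sigma$ be the sign of $Q(\theta)$ and
\[
 F_*(X,Z)=\sigma\big(Q(Z)-Q(X)\big)-\Omega_0(Z-X).
\]
This function vanishes at $(X_1,Z_0)$, where $Z_0=X_1+r\theta$ and
\[
 r|Q(\theta)|=\Omega_0(\theta)-\sigma\nabla Q(X_1)\cdot\theta>0 .
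\]
At this point, $\theta\cdot\nabla_XF_*=\theta\cdot\nabla_ZF_*=r|Q(\theta)|\ne0$. For $\theta'$ near $\theta$, the implicit function theorem gives a zero $(X_2,Z_0)$ with $X_2=Z_0-r'\theta'$. There we have $\nabla_ZF_*=\sigma\nabla Q(Z_0)-\nabla\Omega_0(\theta')$.

Suppose that this vector were parallel to $d=\nabla_ZF_*(X_1,Z_0)$ for all such $\theta'$. Near $\theta$, the function $\Omega_0(p)-\sigma\nabla Q(Z_0)\cdot p$ would then depend only on $d\cdot p$. As it is homogeneous and $d\cdot\theta\ne0$, it would be linear. This is impossible since $\Omega_0$ is analytic and positive.

So Lemma \ref{lem:poincare} applies for some $X_2$. We choose $O$ so small that, on its closure, $Z-X$ is nonzero and has its direction in $\Theta$. Finitely many of the resulting balls cover $\{|X|\le M'\}$, and none of these choices depends on $\kappa$. As $\kappa\to0$,
\[
 F(X,Z)=\kappa^{-2}\big[\sigma\big(\eps(k_c+\kappa Z)-\eps(k_c+\kappa X)\big)-\omega(\kappa(Z-X))\big]
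\]
converges to $F_*$ in $C^1(\overline O)$. For $\kappa<\kappa_0$, we thus obtain a ball $B_*$ with
\[
 \inf_c\|\tilde\vp-c\|^2_{L^2(B_*)}\le C\int_{\mathcal P}|\tilde\vp(k')-\tilde\vp(k)|^2d\mu .
\]
The set $\mathcal P$ consists of processes near $k_c$ with $\alpha\le|\eps(k_*)|+C_1\kappa^2$ and with $q$ in
\[
 \mathcal U=\{q:\ \hat q\in\overline\Theta,\ \kappa/C_1\le|q|\le C_1\kappa\},
\]
where $C_1$ is independent of $\kappa$. Since $k_c$ is nondegenerate, $|v(k')-v(k)|$ is bounded below on $\mathcal P$. The $q$-marginal of $\mu|_{\mathcal P}$ therefore has a bounded density. In view of \eqref{eq:act}, it remains to prove that $\|\tilde\chi\|^2_{L^2(\mathcal U)}\le Ce^{E_0/(8T)}\cN^2$.

{\bf Step 2.} For $q\in\mathcal U$, the function $y\mapsto(\eps(y+q)-\omega(q))/|q|$ is $O(\kappa)$-close to $v(y)\cdot\hat q$ in $C^1(\Sigma_0)$. By Lemma \ref{lem:geo}(a) with $\kappa=0$ and the compactness of $\overline\Theta$, it has a zero at which its gradient does not vanish. The processes near $(y,y+q)$ satisfy $\alpha\le E_0/8$ and $\ell(k')-\ell(k)=a\cdot(k'-k)$. Their $q$-marginal has a density bounded below near $q$. We cover $\mathcal U$ by finitely many such neighborhoods and use \eqref{eq:ell} with $A=E_0/8$.
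\end{proof}

\section{Expansion in $T$}\label{sec:expansion}

On compact subsets of $\Xi$, formula \eqref{eq:muT} reads $d\mu_T=m_T\,\delta(F_T)\,dy\,dx\,dp$. The continuous function $m_T$ converges uniformly to the positive factor $m_0$ that appears in $\mu_0$, and $F_T$ converges to $F_0(y,p)$ in $C^1$. We first use a two term expansion as a trial function.

\begin{proposition}\label{prop:upper}
For every $j$, we have $\limsup T^{-5}j\cdot\rho_Tj\le j\cdot\rho_0j$.
\end{proposition}

\begin{proof}
Take $(\vp_0,\vp_1,\chi_1)$ as in \eqref{eq:rho0} and $\zeta\in C_c^\infty(-E_0,E_0)$ equal to one near zero. Set
\[
 \vp=\zeta(\eps)\vp_0(y)+T\vp_1(y,x),\qquad\chi(q)=T\chi_1(q/T).
\]
Then $j_T:=J_T(\vp)$ converges to $J_0(\vp_0)$.

Fix a small $A>0$. By \eqref{eq:weight} and Lemma \ref{lem:mu}, the processes with $\alpha>A$ contribute $O(T^{-6}e^{-A/T})$ to $\cD^2$. The others are of the form \eqref{eq:muT} with $k\in K_0$. On them $|D_T|\le C|p|$, because $\vp$ is uniformly Lipschitz. We have $F_T(k,r\theta)=rF_{Tr}(k,\theta)$, and the gradient in $\theta$ of the last factor is bounded below at its zeros. Hence the marginal of $\mu_T$ in $x$ and $r=|p|$ is at most $C(r+r^2)e^{-c(|x|+r)}dx\,dr$. The complement of a large compact subset of $\Xi$ thus contributes little, uniformly in $T$.

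On compact sets, $D_T-D_0$ tends to zero uniformly on $\{F_T=0\}$. Lemma \ref{lem:delta} gives $\cD^2\to\int D_0^2d\mu_0$, and this limit bounds $\limsup T^{-5}j_T\cdot\rho_Tj_T$. Using three independent currents, we see that $T^{-5}\rho_T$ is bounded. We may therefore replace $j_T$ by its limit.
\end{proof}

For the converse inequality we need an averaging lemma. Functions of $(y,x)$ are also viewed as functions of $k$.

\begin{lemma}\label{lem:average}
Let $T\to0$ along a sequence, let $u_T\rightharpoonup u_0$ in $L^2_{loc}(S\times\Rm)$, and let $\beta_T\to\beta_0$ uniformly, with $\beta_T$ continuous and supported in a fixed compact set $\Xi_c\subset\Xi$. For $s\in[0,1]$, set
\begin{align*}
 R_T(p)&=\int u_T(k+sTp)\,\beta_T\,\delta(F_T)\,dy\,dx,\\
 R_0(p)&=\int u_0(y,x+s\omega_0(p))\,\beta_0\,\delta(F_0)\,dy\,dx ,
\end{align*}
understood as measures in $p$.

\noindent(i) We have $\int R_T\,dp\to\int R_0\,dp$. Moreover, $\int u_T^2(k+sTp)|\beta_T|\,\delta(F_T)\,dy\,dx\,dp$ is bounded uniformly in $T$ and $s$.

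\noindent(ii) If $y\in\inte\Sigma_0$ on $\Xi_c$, then $R_T\to R_0$ strongly in $L^2(\Rm^3)$, and $\|R_T\|_{L^2}$ is bounded uniformly in $T$ and $s$.
\end{lemma}

\begin{proof}
At fixed $p$, take $k+sTp$ as the new variable. Then $F_T$ is replaced by $F_T(k-sTp,p)$, which still converges to $F_0$ in $C^1$. The new amplitude, Jacobian included, converges uniformly to $\beta_0(y,x-sv(y)\cdot p,p)$. Both convergences are uniform in $s$, and we use nothing else about $F_T$ and $\beta_T$. So we may assume that $s=0$.

Since $\nabla_pF_0\ne0$, Lemma \ref{lem:delta} shows that $\int\beta_T\delta(F_T)dp$ and $\int|\beta_T|\delta(F_T)dp$ converge uniformly. This proves (i).

In case (ii), Lemma \ref{lem:geo}(a) shows that the sets $\{y:F_T=0\}$ are $C^1$ curves on which $|\nabla_yF_T|\geq c$. Hence, uniformly in $y$, $p$ and $T\ge0$,
\begin{equation}\label{eq:diag}
 \int_{|y'-y|<\eta}\big(|\beta_T|\,\delta(F_T)\big)(y',x',p)\,dy'dx'\le C\eta .
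\end{equation}
By (i) and the Cauchy--Schwarz inequality, $R_T$ is bounded in $L^2$ and converges weakly to $R_0$. It suffices to show that the norms converge. With primes denoting evaluation at $(y',x')$,
\[
 \|R_T\|_{L^2}^2=\int u_Tu_T'\,\beta_T\beta_T'\,\delta(F_T)\,\delta(F_T')\,dp\,dy\,dx\,dy'dx' .
\]
We split this integral with a continuous cutoff. The part where $|y-y'|<\eta$ is $O(\eta)$ uniformly in $T\geq0$, by \eqref{eq:diag} and $2|u_Tu_T'|\le u_T^2+u_T'^2$. In the part where $|y-y'|>\eta/2$, the integral in $p$ converges uniformly, by Lemmas \ref{lem:geo}(a) and \ref{lem:delta}. Since $u_T\otimes u_T\rightharpoonup u_0\otimes u_0$, this part converges. We then let $\eta\to0$.
\end{proof}

\begin{proposition}\label{prop:lower}
Let $T\to0$ along a sequence, and take pairs and parameters, depending on $T$, for which $\cN$ is bounded. Denote the associated functions by $\vp_0^T$, $\vp_1^T$ and $\chi_1^T$. Along a subsequence, they converge weakly in $H^1(S)$, $L^2(e^{-|x|}dy\,dx)$ and $L^2(U)$ to functions $\vp_0$, $\vp_1$ and $\chi_1$. The last one has a Borel extension to $\Rm^3\setminus\{0\}$ for which
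\[
 \int D_0^2\,d\mu_0\le\liminf\cD^2 .
\]
If $\cD\to0$, then $\chi_1^T\to\chi_1$ strongly in $L^2(U)$.
\end{proposition}

\begin{proof}
The weak limits exist by \eqref{eq:dec}, where $\vp_1^T$ is extended by zero. We have
\begin{equation}\label{eq:taylor}
 \nabla_T\tilde\vp=\int_0^1p\cdot\nabla\vp_0^T(k+sTp)\,ds+\vp_1^T(k+Tp)-\vp_1^T(k).
\end{equation}
The flow that defines $y$ is normal to $S$. So $\nabla\vp_0^T$, as a function of $(y,x)$, converges weakly in $L^2_{loc}$ to $\nabla_S\vp_0$. By Lemma \ref{lem:average}(i), $\nabla_T\tilde\vp$ is bounded in $L^2(\mu_T)$ on compact sets, and for $\beta\in C_c(\Xi)$,
\[
 \int\beta\,\nabla_T\tilde\vp\,d\mu_T\to\int\beta\,\big(p\cdot\nabla_S\vp_0+\vp_1(y,x+\omega_0)-\vp_1(y,x)\big)d\mu_0 .
\]
By \eqref{eq:split}, $\chi_1^T$ is also bounded in $L^2(\mu_T)$ on compact sets.

Let $\Xi'\subset\Xi$ be the open set where $\nabla_yF_0\ne0$. It has full $\mu_0$-measure by Lemma \ref{lem:geo}(c). Let $U'\supset\overline U$ be the open set of those $p$ that are regular points of some $\cC_y$ with $y\in S$. For $\beta\in C_c(\Xi')$, the function $\int\beta\,m_T\,\delta(F_T)\,dy\,dx$ converges uniformly in $p$, by Lemma \ref{lem:delta}. For small $T$, it is supported in a fixed compact subset of $U'$. With a suitable $\beta\geq0$, its limit is positive at any given point of $U'$.

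Hence $\chi_1^T$ is bounded in $L^2_{loc}(U')$. We take a weak limit $\chi_1$ there and extend it by zero. Then $\int\beta D_T\,d\mu_T\to\int\beta D_0\,d\mu_0$ for $\beta\in C_c(\Xi')$, and so
\[
 \liminf\cD^2\ge\lim\int(2\beta D_T-\beta^2)\,d\mu_T=\int(2\beta D_0-\beta^2)\,d\mu_0 .
\]
The supremum over $\beta$ is $\int D_0^2\,d\mu_0$.

Assume now that $\cD\to0$. Choose $\beta\ge0$ as in Lemma \ref{lem:average}(ii) and equal to one on $\Sigma_1\times[0,1]\times\overline U$. By \eqref{eq:split},
\[
 \chi_1^T(p)\int\beta\,\delta(F_T)\,dy\,dx=\int\nabla_T\tilde\vp\;\beta\,\delta(F_T)\,dy\,dx-\int D_T\,\beta\,\delta(F_T)\,dy\,dx .
\]
The factor on the left converges uniformly to a function that is positive on $\overline U$, by Lemma \ref{lem:geo}(a). The last term is $O(\cD)$ in $L^2$. The remaining term converges strongly in $L^2$, by \eqref{eq:taylor}, Lemma \ref{lem:average}(ii) and dominated convergence in $s$.
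\end{proof}

\section{Analysis of the limiting problem}\label{sec:limit}

In this section, a \emph{triple} consists of $\vp_0\in H^1(S)$, $\vp_1\in L^2(e^{-|x|}dy\,dx)$ and a Borel function $\chi_1$.

\subsection{Approximation by smooth functions}

\begin{proposition}\label{prop:density}
Every triple satisfies $\int D_0^2\,d\mu_0\ge J_0(\vp_0)\cdot\rho_0J_0(\vp_0)$.
\end{proposition}

\begin{proof}
We may assume that $D_0\in L^2(\mu_0)$. We first show that $\chi_1\in L^2(\mu_0)$. Write $z=\omega_0(p)$ and $I_z=\{x:|x+z/2|<1+z/6\}$. On $I_z$, both $|x|$ and $|x+z|$ are at most $1+2z/3$. By \eqref{eq:weight}, we have $\int_{I_z}w\,dx\ge c\int_\Rm w\,dx$, and
\[
 w\le C(1+z^{-1})e^{-z/3}\min\big(e^{-|x|},e^{-|x+z|}\big)\quad\text{on }I_z .
\]
The second bound shows that $\vp_1(y,x)$ and $\vp_1(y,x+z)$ are square integrable for $\mu_0$ on $\{x\in I_z\}$. Also $\|p\cdot\nabla_S\vp_0\|_{L^2(\mu_0)}\le C\|\vp_0\|_{H^1}$. So $\chi_1$ is square integrable on $\{x\in I_z\}$. As it does not depend on $x$, the first bound gives $\chi_1\in L^2(\mu_0)$. It follows that the increment $\vp_1(y,x+z)-\vp_1(y,x)$ lies in $L^2(\mu_0)$ too.

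We now approximate the three terms of $D_0$ separately. For $\chi_1$, we use the density of $C_c^\infty$ in $L^2$ of a finite measure. For $\vp_0$, we use the density of smooth functions in $H^1(S)$, and we restore the value of $J_0$ by adding a small combination of the components of $\nu$. For $\vp_1$, we first truncate at heights $\pm L$. This decreases the modulus of the increment, so the increments converge by dominated convergence as $L\to\infty$. A bounded function is an a.e.\ limit of uniformly bounded functions in $C_c^\infty$. The measure $\mu_0$ is finite and its marginals in $(y,x)$ and $(y,x+z)$ are absolutely continuous, so dominated convergence applies again.
\end{proof}

\subsection{Collision invariants}

\begin{proposition}\label{prop:invariants}
If a triple satisfies $D_0=0$ $\mu_0$-a.e., then $\chi_1=a\cdot p+b\,\omega_0$ a.e.\ on $U$ for some $a\in\Pi^\perp$ and $b\in\Rm$.
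\end{proposition}

\begin{proof}
For a.e.\ $y$ and a.e.\ $z>0$, the function $\vp_1(y,\cdot+z)-\vp_1(y,\cdot)$ is constant. The distribution $\partial_x\vp_1(y,\cdot)$ is then invariant under all translations, so it is a constant $b_1(y)$. With $u(y)=\nabla_S\vp_0(y)+b_1(y)v(y)$, the equation $D_0=0$ becomes
\begin{equation}\label{eq:cone}
 \chi_1(p)=u(y)\cdot p\qquad\text{for a.e. }y\in S\text{ and a.e. }p\in\cC_y .
\end{equation}

Let $i\ne l$ in $\{1,2,3\}$, and consider the set of $(y_i,y_l,p)$ with $y_i\in\inte\Sigma_i$, $y_l\in\inte\Sigma_l$ and $p\in\cC_{y_i}\cap\cC_{y_l}$. By Lemma \ref{lem:geo}(a), it is a manifold whose projections on $\{(y_i,p):F_0=0\}$ and $\{(y_l,p):F_0=0\}$ are submersions. So \eqref{eq:cone} holds a.e.\ on it for both $y_i$ and $y_l$. Its projection on $\Sigma_i\times\Sigma_l$ is a submersion along the two rays of Lemma \ref{lem:geo}(b). By Fubini's theorem, $u(y_i)-u(y_l)$ is orthogonal to both rays for a.e.\ $(y_i,y_l)$. The nonzero vector $v(y_i)-v(y_l)$ is orthogonal to them as well, and the rays span a plane. Thus
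\[
 u(y_i)-u(y_l)=b_{il}(y_i,y_l)\big(v(y_i)-v(y_l)\big).
\]
We add these relations around the triangle $(y_1,y_2,y_3)$. As the $v(y_i)$ are independent, we get $b_{12}=b_{23}=b_{31}$ a.e. The common value is independent of each of the three variables, so it is a constant $b$. Then $u-bv$ equals a constant $a$ a.e.\ on the three discs.

By \eqref{eq:cone} and Lemma \ref{lem:geo}(a), $\chi_1=a\cdot p+b\omega_0$ a.e.\ on $U$. The $p$-marginal of $\mu_0$ is absolutely continuous, because regular points have full measure. So for a.e.\ $y\in S$, the vector $u(y)-a-bv(y)$ is orthogonal to a.e.\ $p\in\cC_y\cap U$. It vanishes by Lemma \ref{lem:geo}(c). Its tangential part gives $d\vp_0=a\cdot dk$ on $S$, so $a$ is orthogonal to every period.
\end{proof}

\subsection{The space $V$}

\begin{proposition}\label{prop:V}
We have $V\subset\ker\rho_0$ and $V\subset\Pi^\perp$. If some $\nu_i$ is nonzero, then $V=\Pi^\perp$. Otherwise, there is a number $n_*$ such that $J_0(\ell)=n_*a$ for all $\ell\in\cL$ of slope $a$.
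\end{proposition}

\begin{proof}
Let $\ell\in\cL$ have slope $a$. The triple $\vp_0=\ell|_S$, $\vp_1=x\,a\cdot v/|v|^2$, $\chi_1=a\cdot p$ satisfies $D_0=0$. Proposition \ref{prop:density} gives $\rho_0J_0(\ell)=0$.

Next we show that $\nu_i\perp\Pi$. By (H1), the components of $S$ are disjoint surfaces in $B$. Let $\tilde S_i$ be the preimage of $S_i$ in $\Rm^3$. There is a locally constant function $h$ on $\Rm^3\setminus\tilde S_i$ that jumps by one across $\tilde S_i$ in the direction $\nu$. Its gradient is periodic with mean $\nu_i/|B|$, so $h(k+G)-h(k)=G\cdot\nu_i/|B|$ for $G\in\Gamma$. Every loop in $S$ can be pushed off $S_i$, and $h$ is constant along the lift of the pushed loop. Hence its period is orthogonal to $\nu_i$.

Stokes' theorem gives
\[
 \nu_i\times a=\int_{S_i}\nu\times\nabla\ell\,dy=0,\qquad J_0(\ell)\times a=\tfrac12\int_S\nu\times\nabla(\ell^2)\,dy=0 .
\]
So $J_0(\ell)$ is parallel to $a$ if $a\ne0$, and it is a combination of the $\nu_i$ if $a=0$. This proves $V\subset\Pi^\perp$. If $\nu_i\neq0$, the first identity shows that $\Pi^\perp\subset\Rm\nu_i\subset V$. If all $\nu_i$ vanish, $J_0(\ell)$ is a linear function of $a\in\Pi^\perp$. Every nonzero vector is an eigenvector of this map, so it is a multiple of the identity.
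\end{proof}

\section{Estimates on the phonons and on the current}\label{sec:estimates}

We can now remove the phonon term from $\cN$.

\begin{proposition}\label{prop:korn}
Given $(\vp,\chi)$, choose $(a,b)\in\Pi^\perp\times\Rm$ to minimize $\|\chi_1\|_{L^2(U)}$. Then $\cN\le C\cD$ for all small $T$.
\end{proposition}

\begin{proof}
Otherwise there are a sequence $T\to0$ and pairs with $\|\chi_1^T\|_{L^2(U)}=1$ and $\cD\to0$. By minimality, $\chi_1^T$ is orthogonal in $L^2(U)$ to $T^{-1}\omega(Tp)$ and to $a'\cdot p$ for all $a'\in\Pi^\perp$. Proposition \ref{prop:lower} gives a limiting triple with $D_0=0$, and $\chi_1^T\to\chi_1$ strongly. So $\chi_1$ has norm one and is orthogonal to $\omega_0$ and to all $a'\cdot p$. This contradicts Proposition \ref{prop:invariants}.
\end{proof}

The function $\ell$ in \eqref{eq:dec} may be exponentially larger than $\cN$. It is therefore essential that the next error term does not involve it. This is where we use the constraint \eqref{eq:number}.

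\begin{proposition}\label{prop:current}
With the notation of \eqref{eq:dec},
\[
 |J_T(\vp)-J_0(\ell)-J_0(\vp_0)|\le CT\cN,\qquad |J_T(\vp)|\le e^{C/T}\cN .
\]
\end{proposition}

\begin{proof}
Take $\zeta\in C_c^\infty(-E_0,E_0)$ equal to one on $[-E_0/2,E_0/2]$. Write $n_T=n^{(1)}+n^{(2)}$, with $n^{(2)}=(1-\zeta(\eps))(n_T-1_{\eps<0})$. Both parts are smooth functions of $\eps$, so $\int n^{(i)}v\,dk=0$. The term $b\eps$ therefore never contributes.

We have $n^{(1)}=H(\eps)$, where $H'$ is supported in $(-E_0,E_0)$, has integral $-1$, and satisfies $|H'(t)|\le CT^{-1}e^{-|t|/T}$. The coarea formula and \eqref{eq:dec} give
\[
 -\int(\vp_0+T\vp_1)\nabla n^{(1)}dk=J_0(\vp_0)+O(T\cN).
\]
Integration by parts on each side of $S$ gives
\[
 -\int\ell\,\nabla n^{(1)}dk=J_0(\ell)+a\int(n^{(1)}-1_{\eps<0})\,dk .
\]

Let $h$ be smooth on $K$. Cover a compact set containing its support by balls $B_i$ from Proposition \ref{prop:far}, with centers $k_i$ in that set. We shrink the balls beforehand so that $|\eps-\eps(k_i)|\le E_0/16$ on $B_i$. For a subordinate partition of unity $\beta_i$ and any constants $c_i$,
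\begin{equation}\label{eq:parts}
 -\int\vp\,\nabla h\,dk=\int h\,(a+bv)\,dk-\sum_i\int_{B_i}(\tilde\vp-c_i)\nabla(\beta_ih)\,dk .
\end{equation}
We take $h=n^{(2)}$ and the compact set $\{|\eps|\ge E_0/2\}$. Since $|h|+T|\nabla h|\le Ce^{-|\eps|/T}$, the $i$-th term is at most
\[
 CT^{-1}\exp\Big(\frac{-|\eps(k_i)|/2+E_0/8}T\Big)\cN\le CT^{-1}e^{-E_0/(8T)}\cN .
\]
We add the three identities. The coefficient of $a$ is $\int(n_T-1_{\eps<0})\,dk=0$, and the first estimate follows.

For the second, we cover all of $K$. Formula \eqref{eq:parts} with $h=1$ gives $|a|\le e^{C/T}\cN$. With $h=n_T$, it then bounds $J_T(\vp)$.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

In the lower bounds of Steps 1 and 2, the parameters are those of Proposition \ref{prop:korn}, so that $\cN\le C\cD$.

\medskip\noindent{\bf Step 1: the $T^5$ law.} The upper bound is Proposition \ref{prop:upper}. For the lower bound, take a sequence $T\to0$ and pairs with $J_T(\vp)=j$ for which $\cD^2$ tends to $\liminf T^{-5}j\cdot\rho_Tj$. Then $\cN$ is bounded. Let $(\vp_0,\vp_1,\chi_1)$ be the limit given by Proposition \ref{prop:lower}. Proposition \ref{prop:current} shows that $j-J_0(\vp_0)\in V$. By Propositions \ref{prop:density} and \ref{prop:V},
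\[
 \liminf T^{-5}j\cdot\rho_Tj\ge\int D_0^2\,d\mu_0\ge J_0(\vp_0)\cdot\rho_0J_0(\vp_0)=j\cdot\rho_0j .
\]
Thus $T^{-5}\rho_T\to\rho_0$.

By Proposition \ref{prop:current} and \eqref{eq:dec}, every pair with current $j$ satisfies $\dist(j,V)\le C\cD$. Hence $j\cdot\rho_0j\ge c\dist(j,V)^2$. Together with Proposition \ref{prop:V}, this proves (i).

\medskip\noindent{\bf Step 2: the exponential law.} Let $j\in V\setminus\{0\}$. The second estimate of Proposition \ref{prop:current} gives $j\cdot\rho_Tj\ge e^{-C/T}$.

Let $A<\Delta(j)$. The spaces $\cL_A$ decrease with $A$, so $j=J_0(\ell)$ for some $\ell\in\cL_A$, of slope $a$. Choose a bounded Borel function $\chi$ with $\chi(q)=\ell(k')-\ell(k)$ a.e.\ on $\{\alpha\le A\}$. Let $\vp=\zeta(\eps)\ell$, where $\zeta\in C_c^\infty(-E_0,E_0)$ equals one on $[-A,A]$. Only processes with $\alpha>A$ dissipate, so $\cE_T\le CT^{-1}e^{-A/T}$ by \eqref{eq:weight} and Lemma \ref{lem:mu}. By \eqref{eq:number},
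\[
 J_T(\vp)=J_0(\ell)+\int(n_T-1_{\eps<0})(\nabla\vp-a)\,dk=j+O(e^{-A/T}).
\]
As $\rho_T$ is bounded, we obtain $\limsup T\log(j\cdot\rho_Tj)\le-A$.

Now let $\Delta(j)<A<E_0$, so that $j\notin J_0(\cL_A)$. For $\ell\in\cL$, let $|\ell|_A$ be the distance in $L^2(\mu|_{\alpha\le A})$ from $\ell(k')-\ell(k)$ to the closed subspace of functions of $q$. This is a seminorm on a finite dimensional space, with kernel $\cL_A$. Hence $\dist(J_0(\ell),J_0(\cL_A))\le C|\ell|_A$. For any pair with current $j$, Proposition \ref{prop:current} and \eqref{eq:ell} give
\[
 0<\dist(j,J_0(\cL_A))\le C|\ell|_A+C\cN\le Ce^{A/(2T)}\cD .
\]
Thus $j\cdot\rho_Tj\ge cT^5e^{-A/T}$. Letting $A\to\Delta(j)$ from both sides proves (ii).

\medskip\noindent{\bf Step 3: Bloch's approximation.} When $\chi=0$, we take $a=0$ and $b=0$. Then $\chi_1=0$, $\cN=\cD$, and $\ell$ is locally constant. The proofs of Propositions \ref{prop:upper}, \ref{prop:lower} and \ref{prop:density} preserve the condition $\chi_1=0$. Locally constant functions $\vp_0$ have $D_0=0$, and their currents form the span of the $\nu_i$. Step 1 applies with this span in place of $V$ and proves (iii). \qed

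\appendix
\section{Properties of the resonance sets}

For a $C^1$ submersion $F$ with values in $\Rm^d$, the measure $\delta(F)$ is the surface measure on $\{F=0\}$ divided by the Jacobian of $F$.

\begin{lemma}\label{lem:delta}
Let $\beta_n(\xi,\xi')$ be continuous, supported in a fixed compact set, and uniformly convergent to $\beta$. Let $F_n\to F$ in $C^1$ near that set, and suppose that $\partial_\xi F$ has rank $d$ at the zeros of $F$ in it. Then $\int\beta_n\delta(F_n)\,d\xi$ converges uniformly in $\xi'$ to the continuous function $\int\beta\,\delta(F)\,d\xi$. If $\beta\ge0$, the limit is positive at $\xi'$ whenever $\beta(\cdot,\xi')$ is positive at a zero of $F(\cdot,\xi')$.
\end{lemma}

\begin{proof}
After a partition of unity, we solve $F_n=0$ for $d$ of the coordinates of $\xi$. The solutions and the Jacobians converge uniformly.
\end{proof}

\begin{lemma}\label{lem:poincare}
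Let $O\subset\Rm^3\times\Rm^3$ be a neighborhood of two zeros $(X_1,Z_0)$ and $(X_2,Z_0)$ of a real function $F_*\in C^1(O)$. Assume that $\nabla_XF_*\ne0$ at both points and that the two vectors $\nabla_ZF_*$ are independent. There are $r_0,C>0$ such that, for all $F$ close to $F_*$ in $C^1(O)$ and all Borel functions $u$,
\[
 \inf_{c\in\Rm}\int_{|X-X_1|<r_0}|u-c|^2dX\le C\int_O|u(Z)-u(X)|^2\delta(F)\,dX\,dZ .
\]
\end{lemma}

\begin{proof}
Let $\beta\ge0$ be a continuous function with small support and $\beta(Z_0)>0$. On $\{|X-X_1|<r_0,\ |Y-X_2|<r_0\}$, consider the measure
\[
 \beta(Z)\,\delta(F(X,Z))\,\delta(F(Y,Z))\,dX\,dY\,dZ .
\]
By Lemma \ref{lem:delta}, its marginal in $(X,Y)$ has a density bounded below if $r_0$ is small. Since $\nabla_XF\ne0$, its marginals in $(X,Z)$ and $(Y,Z)$ are at most $C\,1_O\,\delta(F)$. We integrate the inequality $|u(X)-u(Y)|^2\le2|u(X)-u(Z)|^2+2|u(Y)-u(Z)|^2$ against this measure, and take $c=u(Y)$ for a suitable $Y$.
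\end{proof}

\begin{lemma}\label{lem:mu}
For small $\kappa$, the measure $\mu$ is well defined and $\int(1+\omega^{-1})\,d\mu<\infty$. The marginals in $k$ and $k'$ of its restriction to $K_0\times K_0$ have bounded densities.
\end{lemma}

\begin{proof}
Let $F=\eps(k')-\eps(k)-\omega(q)$. Suppose that $F$ and its gradient vanish at a point with $q\ne0$. Then $v(k)=v(k')=\nabla\omega(q)=O(\kappa)$, so $k$ and $k'$ are $O(\kappa)$-close to critical points $k_c$ and $k_c'$. These are distinct, because $v$ is injective near each critical point. They have the same energy, because $\omega=O(\kappa)$. By (H1), their wave vectors differ. Then $\omega\ge c\kappa$ while $\eps(k')-\eps(k)=O(\kappa^2)$, which is impossible for small $\kappa$. So $\mu$ is finite away from $q=0$.

Near $q=0$ there are no interband processes, and $d\mu=m\,\delta(F_r(k,\theta))\,r^2dr\,d\theta\,dk$ with $q=r\theta$. At a zero of $F_0$, the gradient in $\theta$ is $v(k)-\nabla\omega_0(\theta)$. It can vanish only near a critical point, where the gradient in $k$ is $\eps''(k)\theta\ne0$. Hence the marginal in $r$ is at most $Cr^2dr$, which proves the first claim.

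On $K_0\times K_0$, the derivatives of $F$ along the flow of $v/|v|^2$ in $k'$ and in $k$ are $1+O(\kappa)$ and $-1+O(\kappa)$. Integrating along the flow lines gives the second claim.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:geo}]
Let $y_0$ be a point of nonzero Gauss curvature. Choose a closed disc $\Sigma_0$ around $y_0$ that $\nu$ embeds into an open hemisphere. Since the image has nonempty interior, there are discs $\Sigma_1,\Sigma_2,\Sigma_3\subset\inte\Sigma_0$, with $y_0\in\inte\Sigma_1$, on which the three velocities are always independent.

For all small $\xi\in\Rm^3$, the map $\nu_\xi=(v-\xi)/|v-\xi|$ still embeds $\Sigma_0$ into that hemisphere, and $\nu_\xi(\inte\Sigma_1)$ contains a fixed cap around $\nu(y_0)$. Let $\Theta=\{\theta:|\theta\cdot\nu(y_0)|<\eta\}$, with $\eta$ so small that $\theta^\perp$ meets this cap for all $\theta\in\overline\Theta$.

Given $p$, put $\xi=\nabla\omega_0(p)=O(\kappa)$. Then $\nabla_pF_0=v(y)-\xi$, and Euler's identity gives $F_0(y,p)=(v(y)-\xi)\cdot p$. So $\{y\in\Sigma_0:p\in\cC_y\}$ is the preimage of the great circle $p^\perp$ under the embedding $\nu_\xi$. This proves (a).

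For $\kappa=0$, the system $F_0(y_i,\theta)=F_0(y_l,\theta)=0$ has two nondegenerate solutions on $\mathbb S^2$. They persist for small $\kappa$, uniformly in $y_i$ and $y_l$. For $\kappa>0$ they are not antipodal, since $v(y_i)\cdot\theta=\omega_0(\theta)>0$ at both. This proves (b).

The set $\Theta$ is open and symmetric, so $\sup_\Theta v\cdot\theta=-\inf_\Theta v\cdot\theta\ge c|v|$. If $M$ is large and $|v(k)|\ge M\kappa$, then $\nabla_pF_0\ne0$ and $F_0(k,\cdot)$ changes sign on the connected set $\Theta$. Hence $\cC_k$ meets $U$. On each great circle, $F_0(k,\cdot)$ is analytic, and it is not identically zero because $F_0(k,\theta)+F_0(k,-\theta)<0$. So it has finitely many zeros there. The points that are not regular lie in the plane orthogonal to $\eps''(k)\tau$, with $\tau$ as in (H1). Finally, if $\nabla_pF_0$ had a constant direction on a regular piece of $\cC_k\cap U$, that piece would lie in a plane through the origin, which we have just excluded. This proves (c).
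\end{proof}

\end{document}
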